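# Singular vectors are harmonic extensions: a short proof of the Kobayashi–Ørsted–Somberg–Souček theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Ørsted, Somberg and Souček found all $\mathfrak{so}(n+1)$-singular vectors in the scalar generalized Verma modules of $\mathfrak{so}(n+2)$, and hence Juhl's operators in every signature. We show that a homogeneous vector is singular exactly when it becomes harmonic after multiplication by a suitable power of each null linear form. Their theorem then follows by extending harmonic functions from a hyperplane. We also give short proofs of their branching law and their spinor theorems.

## 1. The theorem and its history

### Statement

Let $n\ge3$ and $m=n-1$. The Lie algebra $\mathfrak g=\mathfrak{so}(n+2,\mathbb C)$ consists of the matrices

$$
X_t+sH+R+Z_\zeta=\begin{pmatrix}s&2\zeta^T&0\\ t&R&-2\zeta\\ 0&-t^T&-s\end{pmatrix},
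\qquad t,\zeta\in\mathbb C^n,\quad s\in\mathbb C,\quad R\in\mathfrak{so}(n).
$$

Put $\mathfrak n_-=\{X_t\}$, $\mathfrak n_+=\{Z_\zeta\}$ and $\mathfrak p=\mathbb CH+\mathfrak{so}(n)+\mathfrak n_+$. The subalgebra $\mathfrak g'$ is defined by $t,\zeta\in\mathbb C^m$ and $R\in\mathfrak{so}(m)$. The pair $(\mathfrak g,\mathfrak g')$ is the complexified pair of Lie algebras of

$$
(G,G')=(SO_o(p,q),\,SO_o(p,q-1)),\qquad p\ge1,\quad q\ge2,\quad n=p+q-2 .
$$

For a $\mathfrak p$-module $V$, the Poincaré–Birkhoff–Witt theorem gives

$$
M(V):=U(\mathfrak g)\otimes_{U(\mathfrak p)}V=\mathbb C[x_1,\dots,x_n]\otimes V,
$$

with $X_t$ acting as multiplication by $\sum t_ix_i$. Write

$$
x=(x_1,\dots,x_m),\qquad y=x_n,\qquad Q=x_1^2+\dots+x_m^2,\qquad \Delta=\Delta_x+\partial_y^2 .
$$

Let $\mathbb C_\lambda$ be the character of $\mathfrak p$ with $H\mapsto\lambda$, and let $M(\lambda)=M(\mathbb C_\lambda)=\mathbb C[x,y]$. A vector is *singular* if it is killed by $Z_\zeta$ for all $\zeta\in\mathbb C^m$. Each $Z_\zeta$ lowers degree by one, so it suffices to find the homogeneous singular vectors.

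Put $\sigma=\lambda+m/2$. For $K=2N+\delta$ with $\delta\in\{0,1\}$, define

$$
w_K=w_{K,\lambda}=\sum_{j=0}^{N}\frac{4^{N-j}N!}{j!\,(K-2j)!}\Big(\prod_{a=j+1}^{N}(K-a-\sigma)\Big)\,Q^j y^{K-2j}. \tag{1}
$$

Let $\mathcal H_n^j\subset\mathbb C[x,y]$ and $\mathcal H_m^j\subset\mathbb C[x]$ be the spaces of homogeneous harmonic polynomials of degree $j$.

**Theorem 1** ([KOSS, Theorem 4.2]). *For every $\lambda\in\mathbb C$, the space of singular vectors of degree $K$ in $M(\lambda)$ is*

$$
\mathbb C\,w_K\quad\text{if }K\ne\lambda+1,
\qquad\qquad
\mathcal H_n^K=\bigoplus_{j=0}^{K}\mathcal H_m^j\,w_{K-j}\quad\text{if }K=\lambda+1 .
$$

To compare notation, let $\xi_j$ be the real basis of $\mathfrak n_-$ used in [KOSS], with signs $\epsilon_j$ and $\epsilon_n=-1$. Then $x_j=\sqrt{-\epsilon_j}\,\xi_j$, so $y=\xi_n$ and $Q=-|\xi'|^2$. Their Fourier transform is our identification $M(\lambda)=\mathbb C[x,y]$, up to a constant in each degree.

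The coefficients in (1) are exactly Juhl's $a_j(\lambda)$ for even $K$ and $b_j(\lambda)$ for odd $K$. Term-by-term comparison with the series for the Gegenbauer polynomial gives the other form used in [KOSS], which we shall not need:

$$
w_K=\frac{N!}{2^\delta(-\sigma)_{N+\delta}}\;\rho^K C_K^{-\sigma}(y/\rho),\qquad \rho^2=-Q .
$$

The summand $\mathcal H_m^jw_{K-j}$ is their $H'_j$. Their last assertion, that $H'_j$ lies in the $\mathfrak g'$-module generated by $w_{K-j}$, is immediate from this product formula.

### Previous proofs

Juhl [J, Chapter 5] found the $w_K$ in definite signature by recurrences. Theorem 1 was proved in [KOSS] by the F-method, which reduces the problem to Gegenbauer's differential equation. Kobayashi and Pevzner [KP] developed that method in the holomorphic setting.

There are other constructions of the corresponding operators. Kobayashi and Speh [KS] obtain them as residues of integral operators. Clerc [C] obtains them by iterating one second-order operator, and Fischmann, Ørsted and Somberg [FOS] extend this to spinors and forms. These constructions produce the family $w_K$, but not the complete list in Theorem 1. For the complete list, the F-method proof is the simplest earlier one that I know.

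### What is new

The new ingredient is identity (4) below, which turns the singular-vector equations into Laplace's equation. The two families in Theorem 1, which [KOSS] treat by different arguments, then come from one formula.

Section 2 is the whole proof of Theorem 1. Sections 3–5 prove the other principal results of [KOSS], namely Theorems 4.3, 4.5, 4.10, 5.7 and 5.11.

| Task | Tools in [KOSS] | Here |
|---|---|---|
| Action of $\mathfrak n_+$ | Bruhat factorization, distributions, Fourier transform | One commutator expansion |
| Finding $w_K$ | Reduction to an ODE, its polynomial solutions, renormalization at degenerate parameters | A harmonic extension |
| Locating the exceptional vectors | A spanning argument and infinitesimal characters | The same harmonic extension |
| Branching law | Kobayashi's character identity, infinitesimal characters, an irreducibility criterion, a Gegenbauer identity | A triangular basis and a difference quotient |
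| Spinors | Four ODEs for each parity, contiguous relations, the abstract branching law | One first-order system and a leading-coefficient argument |

In the spinor case, one of their two genericity hypotheses turns out to be unnecessary.

Besides Poincaré–Birkhoff–Witt, the proof of Theorem 1 quotes only the classical decomposition $\mathbb C[x]=\bigoplus_{N,j}Q^N\mathcal H_m^j$ [SW, Chapter IV, §2].

The rotation-invariance argument in Step 4 also appears in [KOSS]. Extension from a hyperplane is the classical Cauchy–Kovalevskaya method for spherical harmonics and monogenics [DSS, BGLS]. Complex powers of root vectors were used to construct singular vectors, in a different way, by Malikov, Feigin and Fuchs [MFF].

## 2. Proof of Theorem 1

### Step 1. The action

Write $z=\sum\zeta_ix_i$, $\partial_\zeta=\sum\zeta_i\partial_i$ and $\zeta\wedge t=\zeta t^T-t\zeta^T$. Multiplying matrices gives

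$$
[Z_\zeta,X_t]=2(\zeta\cdot t)H+2\,\zeta\wedge t,
\qquad
\tfrac12[[Z_\zeta,X_t],X_t]=(t\cdot t)X_\zeta-2(\zeta\cdot t)X_t .
$$

Further brackets with $X_t$ vanish. So if $\mathfrak n_+v=0$ and $Hv=\lambda v$, then as formal series in $t$,

$$
Z_\zeta\, e^{X_t}v=e^{X_t}\big((t\cdot t)\,z+2(\zeta\cdot t)(\lambda-X_t)+2\,\zeta\wedge t\big)v. \tag{2}
$$

On $e^{X_t}$, the operators $\Delta$, $\partial_\zeta$ and $E=\sum_{i\le n} x_i\partial_i$ act as multiplication by $t\cdot t$, $\zeta\cdot t$ and $X_t$. Hence $Z_\zeta=z\Delta+2(\lambda-E)\partial_\zeta$ on $M(\lambda)$. This is part (1) of [KOSS, Theorem 4.2]. For $f$ homogeneous of degree $K$, it reads

$$
Z_\zeta f=z\,\Delta f+2c\,\partial_\zeta f,\qquad c=\lambda+1-K. \tag{3}
$$

### Step 2. Singular vectors as harmonic functions

Let $\zeta\in\mathbb C^m$ be nonzero and null, meaning $\zeta\cdot\zeta=0$. Fix a branch of $z^c$ on a ball in $x$-space where $z\neq0$. Then $\Delta z^c=0$, so Leibniz's rule and (3) give

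$$
\boxed{\;\Delta(z^cf)=z^{c-1}\,Z_\zeta f\;} \tag{4}
$$

Null vectors span $\mathbb C^m$ because $m\ge2$. Therefore *$f$ is singular if and only if $z^cf$ is harmonic for every such $\zeta$.*

### Step 3. Harmonic extension

A finite sum $u=\sum u_k(x)y^k$ is harmonic if and only if

$$
(k+2)(k+1)\,u_{k+2}=-\Delta_xu_k\qquad\text{for all }k.
$$

A harmonic $u$ is thus determined by its *Cauchy data*, its class modulo $y^2$. By Step 2, the same holds for a singular vector of degree $K$.

Let $h(x)$ be any harmonic function that is homogeneous of degree $c$. By Leibniz's rule and Euler's identity,

$$
\Delta_x(hQ^a)=h\,L_cQ^a,\qquad\text{where}\quad L_cQ^a:=2a(2a+2c+m-2)\,Q^{a-1}.
$$

So the harmonic function with Cauchy data $hQ^Ny^\delta$ is

$$
h\cdot\sum_{k=0}^{N}\frac{y^{2k+\delta}}{(2k+\delta)!}\,(-L_c)^kQ^N. \tag{5}
$$

For $K=2N+\delta$ and $c=\lambda+1-K$, we have $-L_cQ^a=4a(K-a-\sigma)Q^{a-1}$. The sum in (5) is then exactly (1). We have shown:

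$$
h\,w_K\ \text{ is harmonic whenever } h(x) \text{ is harmonic and homogeneous of degree } \lambda+1-K. \tag{6}
$$

### Step 4. Conclusion

Take $h=z^c$ in (6). By Step 2, $w_K$ is singular for every $\lambda$. It is nonzero because $w_K\equiv Q^Ny^\delta \pmod{y^2}$.

Suppose $K\ne\lambda+1$, and let $f$ be singular of degree $K$. Since $c\ne0$, formula (3) gives $\nabla_xf=-(\Delta f/2c)\,x$. For fixed $y$, the function $f$ is therefore constant on the real spheres $Q=\text{const}$, which are connected. Hence $f\in\mathbb C[Q,y]$. By homogeneity, its Cauchy data are a multiple of $Q^Ny^\delta$. By Step 3, $f$ is a multiple of $w_K$.

Suppose $K=\lambda+1$. Then $c=0$, so the singular vectors of degree $K$ are exactly $\mathcal H_n^K$. By (6), this space contains each $\mathcal H_m^jw_{K-j}$. The Cauchy data of these subspaces are the spaces $\mathcal H_m^jQ^Ny^\delta$ with $j+2N+\delta=K$. Since $\mathbb C[x]=\bigoplus Q^N\mathcal H_m^j$, they are independent and span all Cauchy data of degree $K$. Hence $\mathcal H_n^K=\bigoplus_j\mathcal H_m^jw_{K-j}$. ∎

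## 3. The differential operators

We recall the standard passage from singular vectors to operators. Let $P\subset G$ be the parabolic subgroup corresponding to $\mathfrak p$, and put $P'=P\cap G'$. For a finite-dimensional $P$-module $V$, the space $\operatorname{Ind}_P^GV$ consists of the smooth maps $\phi:G\to V$ with $\phi(gb)=b^{-1}\phi(g)$ for $b\in P$.

Let $U(\mathfrak g)$ act by left-invariant differentiation. For $f=Y\otimes v^*\in M(V^*)$, put $\langle f,\phi\rangle=v^*(Y\phi)\in C^\infty(G)$. The transformation law of $\phi$ shows that this is well defined and that

$$
\langle f,\phi\rangle(gb)=\langle bf,\phi\rangle(g).
$$

So every finite-dimensional $P'$-stable subspace $W\subset M(V^*)$ gives a $G'$-equivariant differential operator

$$
\operatorname{Ind}_P^GV\to\operatorname{Ind}_{P'}^{G'}W^*,\qquad \phi\mapsto\langle\,\cdot\,,\phi\rangle|_{G'}. \tag{7}
$$

Conversely, an equivariant differential operator $\mathscr D$ into $\operatorname{Ind}_{P'}^{G'}W^*$ is determined by $\phi\mapsto\mathscr D\phi(1)$. This is a combination of derivatives at the origin, that is, a linear map $W\to M(V^*)$. Equivariance makes this map $P'$-linear. If $W$ is irreducible, the nilradical acts trivially on it, so the image consists of singular vectors.

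Since $\mathfrak n_-$ is abelian, in the flat coordinates $\exp(\sum t_j\xi_j)$ we have $\langle f,\phi\rangle=f(\partial)\phi$. Here $f(\partial)$ is obtained by substituting $\partial/\partial t_j$ for $\xi_j$. Thus $y$ becomes $\partial/\partial t_n$, and $Q$ becomes $-\square'=-\sum_{j\le m}\epsilon_j\,\partial^2/\partial t_j^2$.

Elements of the Levi factor of $P'$ have the form $\operatorname{diag}(\varepsilon\tau,R,\varepsilon\tau^{-1})$, with $\varepsilon=\pm1$, $\tau>0$, and $R$ orthogonal and fixing $y$. Such an element acts on $\mathbb C_\lambda$ by $\tau^\lambda$ and on $\mathfrak n_-$ by $\varepsilon\tau^{-1}R$. It therefore preserves every summand in Theorem 1, and it multiplies $w_{K,\lambda}$ by $\varepsilon^K\tau^{\lambda-K}$.

**Corollary 2** ([KOSS, Theorem 4.3]).

(a) *For all $\lambda$ and $K$, the formula $\phi\mapsto w_{K,-\lambda}(\partial)\phi\,|_{t_n=0}$ defines a $G'$-equivariant operator*

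$$
\operatorname{Ind}_P^G\mathbb C_\lambda\to\operatorname{Ind}_{P'}^{G'}(\varepsilon^K\otimes\mathbb C_{\lambda+K}).
$$

(b) *If $k=1-\lambda$ is a positive integer, the trace-free part of $\nabla^k$ is $G$-equivariant on $\operatorname{Ind}_P^G\mathbb C_\lambda$. For $0\le j\le k$, its $\mathcal H_m^j$-component, restricted to $t_n=0$, is $G'$-equivariant.*

*Proof.* For (a), take $W=\mathbb Cw_{K,-\lambda}$ in (7).

For (b), formula (3) shows that all of $\mathfrak n_+$ kills $W=\mathcal H_n^k\subset M(-\lambda)$. So (7) applies with $G$ in place of $G'$. The resulting operator sends $\phi$ to the functional $h\mapsto h(\partial)\phi$ on $\mathcal H_n^k$, which is the trace-free part of $\nabla^k\phi$. For its components, take $W=\mathcal H_m^jw_{k-j,-\lambda}$. ∎

## 4. The branching law

Write $M'(\mu)=\mathbb C[x]$ for the scalar generalized Verma module of $\mathfrak g'$. The parameter $\lambda_j$ of [KOSS] corresponds to $\sigma=j/2$.

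**Theorem 3** ([KOSS, Theorems 4.5 and 4.10]).

(a) *If $\sigma$ is not a positive integer, then $M(\lambda)|_{\mathfrak g'}\cong\bigoplus_{K\ge0}M'(\lambda-K)$.*

(b) *If $\sigma=k$ is a positive integer, then*

$$
M(\lambda)|_{\mathfrak g'}\cong\bigoplus_{a=0}^{k-1}M_a\ \oplus\ M'(\lambda-k)\ \oplus\bigoplus_{K>2k}M'(\lambda-K),
$$

*with non-split exact sequences $0\to M'(\lambda-a)\to M_a\to M'(\lambda-2k+a)\to0$.*

*Proof.* The vector $w_K$ is singular, $\mathfrak{so}(m)$-invariant and of $H$-weight $\lambda-K$. So it generates the $\mathfrak g'$-module $\mathbb C[x]w_K\cong M'(\lambda-K)$.

Any sequence of homogeneous polynomials, one of each degree $K$ and with nonzero coefficient of $y^K$, is a triangular $\mathbb C[x]$-basis of $\mathbb C[x,y]$. By (1), the coefficient of $y^K$ in $w_K$ is a nonzero constant times $\prod_{a=1}^N(K-a-\sigma)$. It vanishes exactly when $\sigma$ is an integer with $\sigma<K\le2\sigma$, and these zeros are simple. This proves (a).

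For (b), we must replace the basis vectors $w_K$ with $K=2k-a$ and $0\le a<k$. Put $r=k-a$ and let $\lambda$ vary. Apply (3) for $\mathfrak g'$ to $Q^r\in M'(\lambda-a)\cong\mathbb C[x]w_a$. It gives

$$
Z_\zeta(Q^rw_a)=4r(\sigma-k)\,z\,Q^{r-1}w_a\qquad(\zeta\in\mathbb C^m).
$$

At $\sigma=k$, the vector $Q^rw_a$ is therefore singular. It has the same degree and Cauchy data as $w_K$, so the two are equal. Hence

$$
u=\frac{Q^rw_a-w_K}{\sigma-k}
$$

is polynomial in $\lambda$, and for all $\lambda$ it satisfies

$$
Z_\zeta u=4r\,z\,Q^{r-1}w_a. \tag{8}
$$

Now set $\sigma=k$. The coefficient of $y^K$ in $u$ is nonzero, because the zero above is simple. So $u$ can replace $w_K$ in the basis.

By (8), the invariant vector $u$ is singular modulo $\mathbb C[x]w_a$. Thus $M_a=\mathbb C[x]w_a\oplus\mathbb C[x]u$ is a $\mathfrak g'$-module with the stated submodule and quotient.

A splitting would give an $\mathfrak{so}(m)$-invariant singular vector of degree $K$ in $u+\mathbb C[x]w_a$. Invariance and degree force it to lie in $u+\mathbb C\,Q^rw_a$. This is impossible, since $Q^rw_a$ is singular and $u$ is not. ∎

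## 5. Spinors

In this section $n\ge2$ suffices. (For $n=1$, every vector is singular.)

Let $S$ be a finite-dimensional module for the Clifford algebra with relations $\gamma_\zeta\gamma_t+\gamma_t\gamma_\zeta=2\,\zeta\cdot t$. Make it a $\mathfrak p$-module $S_\lambda$ by letting $\zeta\wedge t$ act as $\frac12(\gamma_\zeta\gamma_t-\zeta\cdot t)$, $H$ as $\lambda$, and $\mathfrak n_+$ as zero. Put

$$
D=\sum_{i\le n}\gamma_i\partial_i,\qquad D_x=\sum_{i\le m}\gamma_i\partial_i,\qquad \underline x=\sum_{i\le m}x_i\gamma_i .
$$

By (2), a vector $f\in M(S_\lambda)$ of degree $K$ satisfies

$$
Z_\zeta f=z\Delta f+\gamma_\zeta Df+2c\,\partial_\zeta f=D(z\,Df)+2c\,\partial_\zeta f,
\qquad c=\lambda+\tfrac12-K. \tag{9}
$$

Keep $\sigma=\lambda+m/2$, write $v_K=w_{K,\lambda-1/2}$ with $v_{-1}=0$, and define

$$
F_{2N}=v_{2N}+2N\,v_{2N-1}\,\underline x\gamma_n,
\qquad
F_{2N+1}=(2N+1-2\sigma)\,v_{2N+1}+v_{2N}\,\underline x\gamma_n .
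$$

In the notation of [KOSS], $\gamma_j=\sqrt{-\epsilon_j}\,e_j$, and their vectors are $\tilde F_{2N}=F_{2N}/N!$ and $\tilde F_{2N+1}=-F_{2N+1}\gamma_n/N!$.

**Theorem 4** ([KOSS, Theorem 5.11]).

(a) *For all $\lambda$ and $K$, the space $F_KS$ consists of singular vectors. It is isomorphic to $S$ as an $\mathfrak{so}(m)$-module.*

(b) *If $2\sigma$ is not a positive integer, these are all the singular vectors of degree $K$.*

(c) *If $K=\lambda+\frac12$, every $f$ of degree $K$ with $Df=0$ is singular.*

The $F_K$ are even in the Clifford algebra, so the theorem also holds for each half-spin module. In (b), [KOSS] assume in addition that $\lambda+n-\frac32$ is not a positive integer.

*Proof.* Part (c) is immediate from (9).

(a) Let $F=A+B\,\underline x\gamma_n$ with $A,B\in\mathbb C[Q,y]$. Subscripts $Q$ and $y$ denote derivatives. Then

$$
DF=(2A_Q-B_y)\,\underline x+(A_y+2QB_Q+mB)\,\gamma_n .
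$$

Put $T=2Q\partial_Q+m+2c$, and suppose that

$$
B_y=2A_Q,\qquad A_y=-TB. \tag{10}
$$

This is the Vekua system for axially monogenic functions [DSS], with a complex degree $c$. It gives $DF=-2cB\gamma_n$. For $\zeta\in\mathbb C^m$ we also have

$$
\partial_\zeta F=2zA_Q+2zB_Q\,\underline x\gamma_n+B\gamma_\zeta\gamma_n,
$$

$$
D(zB)\gamma_n=zB_y+2zB_Q\,\underline x\gamma_n+B\gamma_\zeta\gamma_n .
$$

So (9) gives $Z_\zeta F=2cz\,(2A_Q-B_y)=0$.

Solve (10) as a Taylor series in $y$. Take $(A,B)|_{y=0}=(Q^N,0)$ if $K=2N$, and $(0,Q^N)$ if $K=2N+1$. The recursion makes $A$ and $B$ homogeneous polynomials of degrees $K$ and $K-1$ in $(x,y)$.

Since $2T\partial_Q=L_c$ and $2\partial_QT=L_{c+1}$, the system implies

$$
A_{yy}=-L_cA,\qquad B_{yy}=-L_{c+1}B.
$$

By (5), these are the equations that determine $v_K$ and $v_{K-1}$ from their Cauchy data. By (10), the Cauchy data of $(A,B)$ are

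$$
(Q^N,\ 2NQ^{N-1}y)\quad\text{for }K=2N,
\qquad
((K-2\sigma)Q^Ny,\ Q^N)\quad\text{for }K=2N+1 .
$$

Hence $F=F_K$. Finally, $F_K$ is $\mathfrak{so}(m)$-invariant, and $F_K|_{y=0}$ is invertible where $Q\neq0$. So $F_KS\cong S$.

(b) Let $f\neq0$ be singular of degree $K$. Write $f=y^{K-d}g(x)+(\text{lower powers of }y)$ with $g\ne0$, and suppose $d\ge1$. The coefficient of $y^{K-d}$ in (9) gives

$$
x_i\Delta_xg+\gamma_iD_xg+2c\,\partial_ig=0\qquad(i\le m). \tag{11}
$$

Use $2c=2\sigma-(2K+m-1)$ and the hypothesis on $2\sigma$ three times.

1. Applying $\partial_i$ to (11) and summing gives $(2\sigma-(2K-d))\,\Delta_xg=0$. Hence $\Delta_xg=0$.
2. Multiplying (11) by $\gamma_i$ and summing now gives $(2\sigma-(2K-1))\,D_xg=0$. Hence $D_xg=0$.
3. Equation (11) now reads $(2\sigma-(2K+m-1))\,\partial_ig=0$. Hence $g$ is constant.

This contradicts $d\ge1$. So a singular vector of degree $K$ is determined by its coefficient of $y^K$. These vectors therefore form a space of dimension at most $\dim S$, and (a) finishes the proof. ∎

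Now apply Section 3 to the spin groups, with $V=S_\lambda$ and $W=F_KS^*\subset M(S^*_{-\lambda})$. Let $D'=\sum_{j\le m}\sqrt{-\epsilon_j}\,\gamma_j\,\partial/\partial t_j$ be the tangential Dirac operator. Transposing from $S^*$ to $S$ turns $\underline x\gamma_n$ into $\gamma_nD'$, and we obtain the following.

**Corollary 5** ([KOSS, Theorem 5.7]). *Put $d_K=w_{K,-\lambda-1/2}(\partial)$, with $d_{-1}=0$. For every $\lambda$, the operators*

$$
\mathscr D_{2N}=d_{2N}+2N\,d_{2N-1}\,\gamma_nD',
\qquad
\mathscr D_{2N+1}=(2\lambda-n+2N+2)\,d_{2N+1}+d_{2N}\,\gamma_nD',
$$

*followed by restriction to $t_n=0$, are $Spin_o(p,q-1)$-equivariant. The operator $\mathscr D_K$ maps $\operatorname{Ind}S_\lambda$ to $\operatorname{Ind}(\varepsilon^K\otimes S_{\lambda+K})$.*

*Suppose that $n-1-2\lambda$ is not a positive integer, and that the source is induced from a spin or half-spin module. Then every equivariant differential operator to a bundle with irreducible fibre is a multiple of an irreducible component of some $\mathscr D_K$.*

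The operators of [KOSS] are derived from the same singular vectors. Their displayed formula in the arXiv text has sign misprints. For example, $\lambda$ is not replaced by $-\lambda$ in the scalar factor of the odd operator. As a check on our signs, $\gamma_n\mathscr D_1$ is the full Dirac operator at its conformal weight $\lambda=(n-1)/2$.
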